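\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\cid}{\overset{d}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Be}{Beta}

\begin{document}

\title[Stick-breaking \& the unbalanced assignment problem]
{Stick-breaking and the unbalanced random assignment problem in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

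\begin{abstract}
We characterise the law of the optimal assignment of $m$ uniform points to
$n>m$ uniform points on an interval or a circle, for any cost that is a
continuous increasing function of the distance. It is a disjoint union of
conditionally independent balanced assignments, whose sizes follow an explicit
stick-breaking rule that does not depend on the cost. For the cost $|x-y|$ this
gives a closed formula for the law of the optimal cost for all $m\le n$. For
the cost $|x-y|^p$ with $p>1/2$ and $m\to\infty$, we deduce that the optimal
cost is asymptotically normal if and only if $(n-m)/\sqrt n\to\infty$, and we
identify the limit laws in the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the law of the cheapest assignment of $m$ random red
points to $n>m$ random blue points in one dimension. The balanced problem $m=n$
has a large literature (see e.g.~\cite{BL,CDS,CS,dBGM,GT} and their references).
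The unbalanced problem is the basic model of a spatial market with excess
supply~\cite{AALS,Kanoria,ZSO}. Our main result, Theorem~\ref{thm:main} in
Section~\ref{sec:clusters}, states that for \emph{every} continuous strictly
increasing cost the unbalanced optimal assignment is, in law, a union of
conditionally independent balanced ones. The resulting identity for the optimal
cost is Theorem~\ref{thm:cost}. In Section~\ref{sec:cost} we derive from it the
exact law of the linear cost for all $m\le n$ (Theorem~\ref{thm:linear}), the
limit laws in the critical window $n-m=O(\sqrt n)$ (Theorem~\ref{thm:window})
and a central limit theorem outside this window (Theorem~\ref{thm:clt}). The
last two results cover all powers $p>1/2$ of the distance. For $p\le1/2$ we
prove the central limit theorem when $m/n$ stays away from one, and leave the
asymptotics for $m/n\to1$ open.

When the costs of the edges are independent and exponential, the unbalanced
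problem has an exactly known mean~\cite{LW,NPS}. For points on a line, the
available results are bounds on the order of the mean cost~\cite{AALS,Kanoria}
and approximate formulae for the mean~\cite{ZSO}. We are not aware of an
earlier description of the law of the cost, or of limit laws in the regimes
considered here. The closest work is that of Zhai, Shen and Ouyang~\cite{ZSO}.
They observe that the unmatched blue points cut the sample into balanced
segments. They then approximate the sizes of the segments by a uniform
composition and their contents by unconditioned samples. The obstacle to an
exact treatment is that the unmatched points are selected by a global
optimisation, which conditions every segment in a way that depends on the cost.

The independent pieces in Theorem~\ref{thm:main} are not these segments. We cut
the sample more finely, along the components of the set of places where an
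extra blue point would lower the cost. The resulting clusters interact only by
not overlapping. We regroup them by a discrete stick-breaking and close each
group into a circle, which removes the conditioning exactly.

Several of our tools come from elsewhere. Decompositions indexed by the cycles
of a random permutation go back to Spitzer~\cite{Spitzer}. Their stick-breaking
form, and the technique of randomising the size to obtain a Poisson process of
pieces and hence exponential formulae, were developed for convex minorants
in~\cite{AP,PUB,GCM}. The least dual solution used to define the clusters is
due to Shapley and Shubik~\cite{SS}. A transition of the same type at
$n-m\asymp\sqrt n$ is known for hashing with linear probing~\cite{CL,Janson},
where items are placed one at a time and nothing is optimised.

\section{Fluctuations of the optimal cost: reduction to balanced problems}
\label{sec:cost}

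Let $f:(0,\infty)\to\R$ be continuous and strictly increasing. Let $R$ and $B$
be disjoint finite sets of red and blue points in a metric space, with
$|R|\le|B|$. An \emph{assignment} is an injection $\sigma:R\to B$, and the
optimal cost is
\[
A(R,B):=\min_\sigma\sum_{x\in R}c(x,\sigma x),
\qquad\text{where}\quad c(x,y):=f(d(x,y)).
\]
If $R$ and $B$ consist of $m$ and $n$ independent uniform points, we denote the
optimal cost by $A_{m,n}(T)$ on the interval $[0,T]$ and by $A^\circ_{m,n}(T)$
on the circle of length $T$ with the arc distance. We omit $T$ when $T=1$, and
abbreviate $A_k:=A_{k,k}$ and $A^\circ_k:=A^\circ_{k,k}$. Throughout,
\[
r:=n-m,\qquad N:=m+n,
\]
and $\Gamma_a$ is a gamma variable with shape $a$ and unit rate, independent of
the other variables in the same expression.

\subsection{Splitting the cost of an unbalanced problem}

For $r\ge1$ and $0\le k\le m$ define
\[
b_r(m):=\frac{r}{2m+r}\binom{2m+r}{m},
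\qquad
q_{m,r}(k):=\binom{2k}{k}b_r(m-k)\Big/\binom{2m+r}{m}.
\]
Arrange $m$ red and $m+r$ blue symbols in uniformly random order. By the ballot
theorem, $q_{m,r}(k)$ is the probability that the longest balanced initial
segment has length $2k$. Since $q_{m,r}(0)=r/(2m+r)$, conditioning on $k\ge1$
gives the law
\begin{equation}\label{eq:qplus}
q^+_{m,r}(k):=\frac{r}{2m}\binom{2k}{k}\frac{b_r(m-k)}{b_r(m)},
\qquad 1\le k\le m.
\end{equation}

The \emph{circular stick-breaking process} starts from $M_0:=m$ and $L_0:=T$.
As long as $M_{i-1}\ge1$, draw $k_i$ from $q^+_{M_{i-1},r}$ and put
$M_i:=M_{i-1}-k_i$. Then draw $\ell_i/L_{i-1}$ from $\Be(2k_i,2M_i+r)$ and put
$L_i:=L_{i-1}-\ell_i$. The process stops at the first index $J$ with $M_J=0$.
The \emph{linear stick-breaking process} has one preliminary step: draw $k_0$
from $q_{m,r}$ and $\ell_0/T$ from $\Be(2k_0+1,N-2k_0)$. It then continues as
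above from $M_0:=m-k_0$ and $L_0:=T-\ell_0$. Neither process involves $f$.

\begin{thm}[Stick-breaking representation of the cost]\label{thm:cost}
For all $0\le m<n$ and $T>0$,
\begin{equation}\label{eq:cost}
A^\circ_{m,n}(T)\eqd\sum_{i=1}^JA^\circ_{k_i}(\ell_i),
\qquad
A_{m,n}(T)\eqd A_{k_0}(\ell_0)+\sum_{i=1}^JA^\circ_{k_i}(\ell_i).
\end{equation}
The sticks $(k_i,\ell_i)$ come from the circular process in the first identity
and from the linear process in the second. Given the sticks, the summands are
independent.
\end{thm}

Theorem~\ref{thm:cost} is obtained from Theorem~\ref{thm:main} below by adding
up the costs of the clusters. In the rest of this section $f(t)=t^p$ with
$p>0$, so that $A_{m,n}(T)\eqd T^pA_{m,n}$, and likewise on the circle.

The sticks form a Poisson process once $m$ and $T$ are suitably randomised. Fix
$r\ge1$ and $z\in(0,1/4)$. Let $\nu$ be the finite measure on triples $(k,g,y)$
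under which $k\ge1$ has mass
\[
\nu_k:=\frac{r}{2k}\binom{2k}{k}z^k
\]
and, given $k$, we have $g\eqd\Gamma_{2k}$ and $y=g^pA_k^\circ$, with
$A_k^\circ$ independent of $g$. Write $|\nu|$ for its total mass. Let $\Xi$ be
a Poisson process with mean measure $\nu$ and set
\[
(K,G,Y):=(0,\Gamma_r,0)+\int(k,g,y)\,\D\Xi.
\]
The next proposition is deduced from Theorem~\ref{thm:cost} in
Appendix~\ref{app:poisson}.

\begin{prop}\label{prop:poisson}
{\normalfont(a)} We have $\p(K=m)=e^{-|\nu|}b_r(m)z^m$. Given $K=m$, the
variables $G$ and $Y/G^p$ are independent and distributed as $\Gamma_{2m+r}$
and $A^\circ_{m,m+r}$.

\noindent{\normalfont(b)} Add to $(K,G,Y)$ an independent triple
$(k_0,g_0,y_0)$, where $\p(k_0=k)=\sqrt{1-4z}\binom{2k}{k}z^k$ for $k\ge0$ and,
given $k_0$, we have $g_0\eqd\Gamma_{2k_0+1}$ and $y_0=g_0^pA_{k_0}$, with
$A_{k_0}$ independent of $g_0$. The new triple satisfies
$\p(K=m)=\sqrt{1-4z}\,e^{-|\nu|}\binom{2m+r}{m}z^m$. Given $K=m$, the variables
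$G$ and $Y/G^p$ are independent and distributed as $\Gamma_{2m+r+1}$ and
$A_{m,m+r}$.
\end{prop}

\subsection{The exact law of the linear cost}

For $z\in(0,1/4)$, $s\ge0$ and $u\in\R$ define
\[
\psi(u):=\cfrac{z}{1+s+\ii u-\cfrac{z}{1+2s+\ii u-\cfrac{z}{1+3s+\ii u-\dotsb}}},
\qquad D(u):=1-2\Re\psi(u),
\]
and
\[
\Phi:=\frac2\pi\int_0^\infty
\Big(\arctan\frac{u}{D(u)}-\arctan u\Big)\frac{\D u}{u}.
\]

\begin{thm}\label{thm:linear}
Let $p=1$. Then
\begin{align}
\label{eq:lin-int}
\sum_{m\ge0}\binom{2m+r}{m}z^m\,\E\big[(1+sA_{m,m+r})^{-2m-r-1}\big]
&=\frac{e^{r\Phi}}{D(0)},&& r\ge0,\\
\label{eq:lin-circ}
\sum_{m\ge0}b_r(m)z^m\,\E\big[(1+sA^\circ_{m,m+r})^{-2m-r}\big]
&=e^{r\Phi},&& r\ge1,\\
\label{eq:lin-bal}
\sum_{k\ge1}\frac1{2k}\binom{2k}{k}z^k\,\E\big[(1+sA^\circ_k)^{-2k}\big]
&=\Phi.
\end{align}
\end{thm}

The costs are bounded, and the derivatives of the coefficients at $s=0$ give
their moments. Hence these formulae determine the law of the optimal cost for
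every $m\le n$.

\begin{proof}
Note that $\E e^{-sa\Gamma_j}=(1+sa)^{-j}$ for $a\ge0$. Compute $\E e^{-sY}$ in
Proposition~\ref{prop:poisson} once by conditioning on $K$ and once by
Campbell's formula. This reduces the theorem to~\eqref{eq:lin-bal} and the case
$r=0$ of~\eqref{eq:lin-int}.

Take $k$ points of each colour on an interval of length $\Gamma_{2k+1}$ or a
circle of length $\Gamma_{2k}$. Read the circle from a uniformly chosen sample
point. The spacings $t_i$ are then independent standard exponentials,
independent of the sequence of colours, which is uniform. Give each spacing an
integer height $h_i$, which increases by one at a blue point and decreases by
one at a red point. On the interval the heights start at zero and the optimal
cost is $\sum_i|h_i|t_i$. On the circle they are defined up to a common integer
shift, and the optimal cost is the minimum of the same sum over the shift
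(see~\cite{WPMK} or Appendix~\ref{app:balanced}).

Let $t^+$, $t^-$ and $t^0$ be the total lengths of the spacings of positive,
negative and zero height. The sum is convex in the shift, and a shift by $\pm1$
changes it by $t^0\pm(t^+-t^-)$. So a.s.\ the optimal shift is the only one for
which
\begin{equation}\label{eq:median}
|t^+-t^-|<t^0.
\end{equation}

An \emph{excursion} is a maximal run of spacings of non-zero height. Give an
excursion with $2l-1$ spacings the weight
$z^l\prod_ie^{-(1+s|h_i|)t_i}\D t_i$. Let $\varepsilon$ be the image of this
measure under the total length of the excursion, taken with the sign of its
heights. Splitting a positive excursion at its visits to height one, and
iterating, shows that $\int_{(0,\infty)}e^{-\ii ut}\varepsilon(\D t)=\psi(u)$,
as in~\cite{Flajolet}. By symmetry, the Fourier transform of $\varepsilon$ is
$\hat\varepsilon=1-D$. Counting excursions gives
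\[
|\hat\varepsilon(u)|\le\hat\varepsilon(0)
\le2\sum_{l\ge1}b_1(l-1)z^l=1-\sqrt{1-4z}<1.
\]
The same count shows that the continued fraction converges and that its tails
have modulus below $1/2$. Thus $|\hat\varepsilon(u)|\le C/(1+|u|)$.

On the interval, excursions alternate with spacings of height zero, each of
which has total weight one. The left side of~\eqref{eq:lin-int} with $r=0$ is
therefore $\sum_{j\ge0}\hat\varepsilon(0)^j=1/D(0)$.

The left side of~\eqref{eq:lin-bal} is the total weight of all closed sequences
of heights and spacings satisfying~\eqref{eq:median}, where a sequence with
$2k$ spacings carries the extra factor $1/(2k)$. The weight and the constraint
are invariant under rotation. We may thus count only the sequences that begin
at height zero and replace $1/(2k)$ by $1/j$, where $j$ is the number of
excursions. By L\'evy's inversion formula, the result is
\[
\sum_{j\ge1}\frac1j\int_0^\infty\frac{t^{j-1}e^{-t}}{(j-1)!}\,
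\varepsilon^{*j}\big((-t,t)\big)\D t
=\sum_{j\ge1}\frac1j\int_0^\infty\frac{t^{j-1}e^{-t}}{(j-1)!}\,
\frac2\pi\int_0^\infty\frac{\sin ut}{u}\,\hat\varepsilon(u)^j\,\D u\,\D t.
\]
The bounds on $\hat\varepsilon$ and $|\sin ut|/u\le\min\{t,1/u\}$ justify
Fubini's theorem. Integrating in $t$ replaces $\sin ut$ by
$\Im(1-\ii u)^{-j}$. Finally,
\[
\sum_{j\ge1}\frac1j\,\Im\Big(\frac{\hat\varepsilon(u)}{1-\ii u}\Big)^j
=-\Im\log\frac{D(u)-\ii u}{1-\ii u}
=\arctan\frac u{D(u)}-\arctan u,
\]
which proves~\eqref{eq:lin-bal}.
\end{proof}

\subsection{The critical window and the central limit theorem}

Put $\eta:=\min\{p+1/2,\,1+p/2\}$, so that $\eta>1$ when $p>1/2$. Let $X$ be
$\sqrt2$ times a standard Brownian bridge on $[0,1]$. For $p\ge1$ define
\[
\xi:=\int_0^1|X_t|^p\,\D t,
\qquad
\xi^\circ:=\min_{a\in\R}\int_0^1|X_t-a|^p\,\D t.
\]
For $1/2<p<1$, let $\xi$ and $\xi^\circ$ be the supremum of $\int\phi\,\D X$
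over the functions with $\phi(0)=0$ and $|\phi(x)-\phi(y)|\le d(x,y)^p$, on the
interval and on the circle respectively. The following lemma is all we need
about balanced problems. It is essentially known~\cite{CS,dBGM,GT}, and
Appendix~\ref{app:balanced} contains a proof.

\begin{lem}\label{lem:balanced}
Let $p>1/2$. As $k\to\infty$, we have $k^{p-\eta}A_k\cid\xi$ and
$k^{p-\eta}A_k^\circ\cid\xi^\circ$. Both sequences are bounded in $L^q$ for
every $q<\infty$, and neither limit is constant.
\end{lem}

For $\lambda\ge0$ and independent standard normal variables $\zeta_i$, set
\[
Q_0:=1,\qquad
Q_i:=\frac{\lambda^2}{\lambda^2+\zeta_1^2+\dots+\zeta_i^2},\qquad
\Delta_i:=Q_{i-1}-Q_i,\qquad i\ge1.
\]
For $\lambda>0$, these $\Delta_i$ are the masses in the standard additive
coalescent at a fixed time, in size-biased order~\cite{AldousPitman}.

\begin{thm}[Critical window]\label{thm:window}
Let $p>1/2$, $m\to\infty$ and $(n-m)/\sqrt{m+n}\to\lambda\in[0,\infty)$. Then
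\[
n^{p-\eta}A^\circ_{m,n}\cid\sum_{i\ge1}\Delta_i^\eta\,\xi_i^\circ,
\qquad
n^{p-\eta}A_{m,n}\cid\Delta_1^\eta\,\xi+\sum_{i\ge2}\Delta_i^\eta\,\xi_i^\circ,
\]
where the $\xi_i^\circ$ are copies of $\xi^\circ$, and
$(\Delta_i)_{i\ge1},\xi,\xi_1^\circ,\xi_2^\circ,\dots$ are independent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:balanced} we may assume $r\ge1$. We treat the circle first.
If $\lambda>0$ and $k/m\to t\in(0,1)$, Stirling's formula gives
\[
m\,q_{m,r}(k)\to\frac{\lambda}{\sqrt{2\pi t(1-t)^3}}
\exp\Big(-\frac{\lambda^2t}{2(1-t)}\Big),
\]
and the same holds for $q^+_{m,r}$. The limit is the density of
$\zeta_1^2/(\lambda^2+\zeta_1^2)$, so $M_1/m\cid Q_1$ by Scheff\'e's lemma. If
$M_{i-1}/m\to Q>0$, the same computation applies at step $i$ with
$\lambda/\sqrt Q$ in place of $\lambda$. Hence
$(k_i/n)_{i\le j}\cid(\Delta_i)_{i\le j}$ for every $j$.

If $\lambda=0$, Stirling's formula gives
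$q_{m,r}(k)\le C_\epsilon\,r/(N\sqrt{k+1})$ for $k\le(1-\epsilon)m$. So
$k_1/m\to1$ in probability and the same conclusion holds, with $k_i:=0$ for
$i>J$.

Given all the sizes, $\ell_i$ has the law $\Be(2k_i,N-2k_i)$. Thus
$\ell_i-k_i/n\to0$ in probability, and the conditional mean of $\ell_i^p$ is at
most $C(k_i/n)^p$. By Lemma~\ref{lem:balanced}, the first $j$ terms
in~\eqref{eq:cost}, multiplied by $n^{p-\eta}$, converge jointly in law to
$(\Delta_i^\eta\xi_i^\circ)_{i\le j}$. (When $\lambda=0$ we only need $j=1$.)
The other terms satisfy
\[
n^{p-\eta}\,\E\sum_{i>j}A^\circ_{k_i}(\ell_i)
\le C\,\E\sum_{i>j}(k_i/n)^\eta\le C\,\E[M_j]/n\to C\,\E Q_j,
\]
and $\E Q_j\to0$ as $j\to\infty$. This proves the first limit. On the interval
the argument is the same, with $k_0$ as the first stick and $N+1$ in place of
$N$ in the beta laws.
\end{proof}

We write $a\asymp b$ if $a/b$ is bounded away from zero and infinity.

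\begin{thm}[Central limit theorem]\label{thm:clt}
Let $m\to\infty$ and $(n-m)/\sqrt n\to\infty$. Assume that $p>1/2$, or that
$p>0$ and $\limsup m/n<1$. Then both $A=A_{m,n}$ and $A=A^\circ_{m,n}$ satisfy
\[
\frac{A-\E A}{\sqrt{\Var A}}\cid\mathcal N(0,1),
\qquad
\Var A\asymp m\,n^{-2p}(n/r)^{4\eta-2}.
\]
If $p>1/2$ and $m/n\to1$, then $\Var A\sim v_p\,n^{-2p}\,r\,(2n/r)^{4\eta-1}$,
where
\[
v_p:=\frac{\Gamma(2\eta-1/2)}{2\sqrt\pi}\,\E\big[(\xi^\circ)^2\big]
-\frac{\Gamma(\eta+1/2)^2}{\pi}\,\big(\E\xi^\circ\big)^2.
\]
\end{thm}

For example, when $p=2$ the variable $\xi^\circ/2$ has the limit law of
Watson's statistic, with mean $1/12$ and variance $1/360$. Hence
$\Var A\sim\frac83n^3/r^6$ whenever $\sqrt n\ll r\ll n$.

\begin{proof}
We first take $p>1/2$ and work on the circle. Constants $c,C>0$ depend only
on~$p$.

\textbf{Step 1.} Apply Proposition~\ref{prop:poisson}(a) with $z:=mn/N^2$. Put
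$h:=N^2/r^2$ and $\Lambda:=zN/h$. Then $4z=1-1/h$, $\Lambda h\le N$ and
$\Lambda\asymp mr^2/n^2\to\infty$. The series
$\sum_k\binom{2k}{k}z^k=(1-4z)^{-1/2}$ gives $\E K=m$ and
$\tau_2^2:=\Var K=\Lambda h^2$. Moreover, for each fixed $a>1/2$ and uniformly
in $h>1$,
\begin{equation}\label{eq:nu}
\nu_k\asymp\Lambda h^{1/2}k^{-3/2}(1-1/h)^{k-1},
\qquad
\sum_kk^a\nu_k\asymp\Lambda h^a.
\end{equation}
Define
\[
\mu:=\int y\,\D\nu,\qquad
\alpha:=\tau_2^{-2}\int ky\,\D\nu,\qquad
\beta:=p\mu/N,\qquad
\chi:=y-\alpha k-\beta(g-2k),
\]
and
\[
Z:=Y-\mu-\alpha(K-m)-\beta(G-2K-r)
=\int\chi\,\D(\Xi-\nu)-\beta(\Gamma_r-r).
\]
The variable $Z$ is centred and uncorrelated with $K$. Its variance is
$\tau_1^2:=\int\chi^2\D\nu+\beta^2r$.

By Lemma~\ref{lem:balanced}, the $L^4$ norm of $y$ given $k$ is at most
$Ck^\eta$. So~\eqref{eq:nu} yields $\mu\le C\Lambda h^\eta$ and
$\alpha,\beta\le Ch^{\eta-1}$. It follows that, for $j\in\{2,4\}$,
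\begin{equation}\label{eq:moments}
\int(\chi^j+y^j)\,\D\nu\le C\Lambda h^{j\eta},
\qquad
\beta^jN\le C\Lambda h^{j\eta-1}.
\end{equation}
Each $A_k^\circ$ is a non-constant continuous function of the points, so it has
positive variance. With Lemma~\ref{lem:balanced} this gives
$\Var A_k^\circ\ge ck^{2\eta-2p}$ for all $k\ge1$. Conditioning on $(k,g)$, we
obtain
\[
\tau_1^2\ge\sum_k\nu_k\,\E\big[\Gamma_{2k}^{2p}\big]\Var A_k^\circ
\ge c\Lambda h^{2\eta}.
\]
Hence $\tau_1^2\asymp\Lambda h^{2\eta}$.

\textbf{Step 2.} The vector $(Z/\tau_1,(K-m)/\tau_2)$ is centred and infinitely
divisible, with identity covariance. By~\eqref{eq:nu} and~\eqref{eq:moments},
its L\'evy measure has fourth moment $O(1/\Lambda)$. Its characteristic
function $\varphi(s,w)$ therefore tends to $e^{-(s^2+w^2)/2}$.

We next dominate $\varphi$. Let $u:=w/\tau_2\in[-\pi,\pi]$ and
$H:=\min\{h,\pi/|u|\}\ge1$. For $k\le H$ we have $(1-1/h)^{k-1}\ge1/e$ and
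$1-\cos uk\ge2u^2k^2/\pi^2$. So, once $\Lambda\ge1$,
\begin{equation}\label{eq:cf}
\sum_k\nu_k(1-\cos uk)\ge c\Lambda h^{1/2}u^2H^{3/2}
\ge c\min\{w^2,|w|^{1/2}\}.
\end{equation}
The inequality $1-\cos(a+b)\ge(1-\cos b)/2-a^2/2$ now gives
\[
|\varphi(s,w)|\le\exp\big(s^2/2-c\min\{w^2,|w|^{1/2}\}\big),
\qquad |w|\le\pi\tau_2.
\]
Following the method of~\cite{Holst}, we invert the Fourier transform in $w$
only. By dominated convergence,
\[
2\pi\tau_2\,\E\big[e^{\ii sZ/\tau_1};K=m\big]
=\int_{-\pi\tau_2}^{\pi\tau_2}\varphi(s,w)\,\D w
\to\sqrt{2\pi}\,e^{-s^2/2}.
\]
Thus $\p(K=m)\asymp1/\tau_2$ and, given $K=m$, we have
$Z/\tau_1\cid\mathcal N(0,1)$.

\textbf{Step 3.} Let $U$ be $Z$ or $Y-\mu$. Write $(U,K)$ as the sum of two iid
vectors $(U_1,K_1)$ and $(U_2,K_2)$. By~\eqref{eq:cf} and Fourier inversion,
$\max_j\p(K_2=j)\le C/\tau_2$. Hence, by~\eqref{eq:moments},
\begin{equation}\label{eq:fourth}
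\E[U^4\,|\,K=m]\le16\,\E[U_1^4\,|\,K=m]\le C\,\E U_1^4\le C\tau_1^4.
\end{equation}
From now on we condition on $K=m$ and realise $A$ as $Y/G^p$. Then
\[
N^pA-\mu-Z=(Y-\mu)\big((N/G)^p-1\big)+\mu\big((N/G)^p-1+p(G/N-1)\big).
\]
Since $G\eqd\Gamma_N$, the factor multiplying $Y-\mu$ has $L^4$ norm
$O(N^{-1/2})$, and the factor multiplying $\mu$ has $L^2$ norm $O(1/N)$. Also
$\mu\le C\tau_1\sqrt N$. So the right side has $L^2$ norm $O(\tau_1/\sqrt N)$.
By Step~2 and~\eqref{eq:fourth}, $(N^pA-\mu)/\tau_1$ converges to
$\mathcal N(0,1)$ together with its first two moments. This proves the central
limit theorem and shows that $\Var A\sim N^{-2p}\tau_1^2$, which has the stated
order.

If $m/n\to1$, then $h\to\infty$. The terms of $Z$ involving $\beta$ have
variance $\beta^2N=o(\tau_1^2)$ by~\eqref{eq:moments}, so
\[
\tau_1^2\sim\int y^2\,\D\nu-\tau_2^{-2}\Big(\int ky\,\D\nu\Big)^2.
\]
By Lemma~\ref{lem:balanced}, the $j$th moment of $y$ given $k$ is asymptotic to
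$(2^pk^\eta)^j\,\E[(\xi^\circ)^j]$. Moreover,
$\sum_kk^a\nu_k\sim r\,\Gamma(a-1/2)h^{a-1/2}/(2\sqrt\pi)$ for $a>1/2$. These
two facts give the constant~$v_p$.

\textbf{Step 4.} On the interval we add the triple $(k_0,g_0,y_0)$ of
Proposition~\ref{prop:poisson}(b). It satisfies $\E(k_0+1)^a=O(h^a)$ for every
$a>0$. So it adds independent terms of $L^4$ norm $O(h^\eta)=o(\tau_1)$ to $Y$
and $Z$, and of norm $O(h)=o(\tau_2)$ to $K$. This multiplies $\varphi$ by a
factor of modulus at most one that tends to one. In~\eqref{eq:fourth} it adds a
third summand, which is bounded in the same way. The rest is unchanged, with
$G\eqd\Gamma_{N+1}$.

Finally, let $p>0$ and $\limsup m/n<1$, so that $h$ is bounded. Replace the
upper bounds from Lemma~\ref{lem:balanced} by $A_k,A_k^\circ\le k$, and keep
only the term $k=1$ in the lower bound for $\tau_1^2$. All the estimates above
then hold with the powers of $h$ replaced by constants.
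\end{proof}

\begin{cor}\label{cor:iff}
Let $p>1/2$, $m\le n$ and $m\to\infty$. On the interval and on the circle, the
optimal cost is asymptotically normal if and only if $(n-m)/\sqrt n\to\infty$.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:clt}. If it fails,
Theorem~\ref{thm:window} applies along a subsequence. The limit there is
non-negative and non-constant, and hence not normal. By convergence of types,
no other normalisation has a normal limit.
\end{proof}

\section{Stick-breaking representations for optimal assignments}
\label{sec:clusters}

\subsection{The clusters of an optimal assignment (the main theorem)}

We return to a general cost $f$. Let $E$ be the line or a circle. A pair
$(R,B)$ of disjoint finite subsets of $E$ is \emph{balanced} if $|R|=|B|\ge1$.
A \emph{certificate} for a bijection $\sigma:R\to B$ is a function
$\pi:R\to\R$ such that
\begin{equation}\label{eq:cert}
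\pi(x)-c(x,\sigma x)\ge\max\{0,\ \pi(x')-c(x',\sigma x)\}
\qquad\text{for all }x,x'\in R.
\end{equation}
By Lemma~\ref{lem:dual} below, the optimal bijections share a least
certificate, which has the form $f\circ\rho$. The \emph{territory} of $(R,B)$
is
\[
W(R,B):=\bigcup_{x\in R}\{y\in E:\ d(x,y)\le\rho(x)\}.
\]
Up to finitely many points, it is the set of places where an additional blue
point would lower the optimal cost. A \emph{cluster} is a balanced pair in $\R$
with connected territory. We identify clusters that differ by a translation.
The \emph{size} $k(\omega)$ of a cluster $\omega$ is its number of red points,
and its \emph{length} $v(\omega)$ is the length of its territory.

Now take $m\le n$ uniform red and blue points on a circle of length $T$ or on
$[0,T]\subset\R$. Lemmas~\ref{lem:local} and~\ref{lem:beta} below show that the
following hold almost surely. All optimal assignments use the same set $B^*$ of
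blue points. The points of $R\cup B^*$ in each component of $W(R,B^*)$ form a
cluster. The optimal assignments are exactly the unions of optimal assignments
of these clusters. We denote the multiset of clusters by $\cK^\circ_{m,n}(T)$
on the circle and by $\cK_{m,n}(T)$ on the interval. It is empty if $m=0$.

\begin{thm}\label{thm:main}
Let $f$ be continuous and strictly increasing, $0\le m<n$ and $T>0$. Then
\[
\cK^\circ_{m,n}(T)\eqd\biguplus_{i=1}^J\cK^\circ_{k_i,k_i}(\ell_i),
\qquad
\cK_{m,n}(T)\eqd\cK_{k_0,k_0}(\ell_0)\uplus
\biguplus_{i=1}^J\cK^\circ_{k_i,k_i}(\ell_i).
\]
The sticks come from the circular and the linear stick-breaking process
respectively. Given the sticks, the multisets on the right are independent.
\end{thm}

Besides the cost, Theorem~\ref{thm:main} decomposes the number of optimal
assignments and, whenever the optimum is unique, the whole collection of edge
lengths. Its proof also shows that the positions of the clusters carry no
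information about the cost. For local parking rules, in which points are
matched one at a time, an invariance of this kind appears in~\cite{Varin}.

\begin{cor}\label{cor:free}
On the circle, the joint law of the territory $W(R,B^*)$, the sizes of its
clusters and the set of unmatched blue points does not depend on $f$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:gas} below, it suffices to find the joint distribution
of size and length under the measure $\kappa$ defined there. For $\theta>0$,
consider the formal power series $F:=\int z^ke^{-\theta v}\,\D\kappa$ in $z$.
Take total masses in~\eqref{eq:gas-circ} with $r=1$, and then Laplace
transforms in $T$. This gives
$\sum_mb_1(m)z^m\theta^{-2m-1}=1/(\theta-F)$. The $b_1(m)$ are the Catalan
numbers, so $F=\sum_{k\ge1}b_1(k-1)z^k\theta^{1-2k}$. Hence, for every $f$,
\[
\kappa\big(k(\omega)=k,\ v(\omega)\in\D v\big)
=\frac{v^{2k-2}}{k!\,(k-1)!}\,\D v.\qedhere
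\]
\end{proof}

\noindent\underline{Outline of the proof of Theorem~\ref{thm:main}.}
Section~\ref{sub:dual} is deterministic. It shows that clusters can be moved
around freely, between lines and circles, as long as their territories stay
disjoint. In Section~\ref{sub:gas} we show that the territory of a uniform
sample leaves some room, even when the sample is balanced. Balanced and
unbalanced samples are thus both systems of non-overlapping rods, drawn from
one measure $\kappa$. They differ only in the power to which the uncovered
length is raised. Section~\ref{sub:proof} relates these powers by a beta
integral. The cost enters only through $\kappa$, which the proof never has to
compute.

\subsection{Certificates and territories}\label{sub:dual}

\begin{lem}\label{lem:dual}
Let $(R,B)$ be a balanced pair in $E$.

\noindent{\normalfont(a)} A bijection is optimal if and only if it has a
certificate. All optimal bijections have the same certificates, and there is a
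pointwise least one. It equals $f\circ\rho$, where $\rho(x)\ge d(x,\sigma x)$
for every $x\in R$ and every optimal $\sigma$.

\noindent{\normalfont(b)} If $B'$ is finite and disjoint from $R\cup B$, then
$A(R,B\cup B')=A(R,B)$ if and only if $d(x,y)\ge\rho(x)$ for all $x\in R$ and
$y\in B'$.
\end{lem}

\begin{proof}
We use linear programming duality for the assignment problem, in the following
form. An injection $\sigma:R\to\tilde B$ is optimal if and only if there are
$\pi:R\to\R$ and $\phi:\tilde B\to[0,\infty)$ such that
$\pi(x)-\phi(y)\le c(x,y)$ for all $x,y$, with equality when $y=\sigma x$, and
$\phi=0$ off $\sigma(R)$. Any such pair $(\pi,\phi)$ then serves for every
optimal injection. Eliminating $\phi$, the conditions become~\eqref{eq:cert}
together with
\begin{equation}\label{eq:unmatched}
\pi(x)\le c(x,y)\qquad\text{for all }x\in R,\ y\in\tilde B\setminus\sigma(R).
\end{equation}

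(a) Take $\tilde B=B$, so that~\eqref{eq:unmatched} is void. The solutions
of~\eqref{eq:cert} are bounded below, and their pointwise infimum $\pi^*$ is
again a solution. We have $\pi^*(x_0)=c(x_0,\sigma x_0)$ for some $x_0$, since
otherwise a positive constant could be subtracted from $\pi^*$.
By~\eqref{eq:cert}, $c(x,\sigma x)\le\pi^*(x)\le c(x,\sigma x_0)$ for all $x$.
So $\pi^*(x)$ lies in the range of $f$, and $\rho:=f^{-1}\circ\pi^*$ has the
stated properties.

(b) Take $\tilde B=B\cup B'$ and an optimal bijection $\sigma:R\to B$. Some
solution of~\eqref{eq:cert} satisfies~\eqref{eq:unmatched} if and only if the
least one does.
\end{proof}

By an \emph{arc} we mean a compact connected proper subset of $E$. An arc of a
circle can be \emph{unrolled} onto an interval of the same length in $\R$.
Unrolling increases some distances if the arc is longer than half the circle.
The next lemma shows that this does no harm.

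\begin{lem}\label{lem:local}
Let $(R,B)$ be a balanced pair contained in the union of pairwise disjoint arcs
$I_1,\dots,I_j$ of $E$. The following are equivalent.

\noindent{\normalfont(i)} The arcs $I_1,\dots,I_j$ are the components of
$W(R,B)$.

\noindent{\normalfont(ii)} For each $i$, the unrolled pair
$(R\cap I_i,B\cap I_i)$ is balanced, and its territory in $\R$ is the unrolled
arc $I_i$.

\noindent In this case the optimal assignments of $(R,B)$ are the unions of
optimal assignments of these $j$ clusters, and unrolling preserves the lengths
of their edges.
\end{lem}

\begin{proof}
Consider a bijection $\sigma:R\to B$ and radii $\varrho:R\to(0,\infty)$. Call
$(\sigma,\varrho)$ \emph{confined} if, for each $x\in R$, the closed ball of
radius $\varrho(x)$ about $x$ contains $\sigma x$ and lies in the arc
containing $x$. Here it does not matter whether the ball is taken in $E$ or in
the line carrying the unrolled arc. Indeed, a ball of either kind that lies in
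the arc is a ball of the other kind, with the same distances to its centre.

Let $(\sigma,\varrho)$ be confined and put $\pi:=f\circ\varrho$. Then $\sigma$
maps $R\cap I_i$ onto $B\cap I_i$, and the left side of~\eqref{eq:cert} is
non-negative. So~\eqref{eq:cert} holds automatically unless $\sigma x$ lies in
the ball about $x'$. In that case $x$ and $x'$ belong to the same arc, and
unrolling changes neither of the distances involved. Hence $\pi$ is a
certificate in $E$ if and only if its restriction to each unrolled arc is a
certificate in $\R$.

Each of (i) and (ii) provides a confined pair $(\sigma,\varrho)$ for which
$f\circ\varrho$ is a certificate in one of these two senses, and therefore in
both. The least certificates in the two senses lie below $f\circ\varrho$, so
their radii are also confined. Each of them is thus a certificate in the other
sense, and they coincide. Consequently $W(R,B)\cap I_i$ is the territory of the
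$i$th unrolled pair, which gives the equivalence. By Lemma~\ref{lem:dual}(a),
every bijection that is optimal in either sense is confined by these common
radii and is certified by them. This proves the last assertion.
\end{proof}

\subsection{The clusters of uniform samples}\label{sub:gas}

Let $E_T$ denote either $[0,T]$ or the circle of length $T$. The proof of the
next lemma uses an exchangeability argument of the kind introduced by
Efron~\cite{Efron} for convex hulls.

\begin{lem}\label{lem:beta}
For uniform samples in $E_T$ with $1\le m\le n$, almost surely all optimal
assignments have the same image $B^*$. If $m=n$, the fraction of $E_T$ not
covered by $W(R,B)$ has the law $\Be(1,m)$. In particular, it is almost surely
positive.
\end{lem}

\begin{proof}
Fix two injections of the labels with different images. Some blue point $y$ is
used by the first but not by the second. Given all the other points, the two
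costs agree for at most two values of $y$, because $f$ is strictly increasing.
This proves the first claim.

Let $U$ be the uncovered fraction when $m=n$. Add $l$ further independent
uniform blue points. By Lemma~\ref{lem:dual}(b), the original $m$ blue points
form the optimal image with probability $\E U^l$. By the first claim and
exchangeability, this probability is $1/\binom{m+l}{l}$. These numbers are the
moments of $\Be(1,m)$.
\end{proof}

Equip the balanced pairs of size $k$ in $\R$ with the image of Lebesgue measure
on $\R^k\times\R^k$ divided by $(k!)^2$, and sum over $k\ge1$. Let $\gamma$ be
the restriction of this measure to the pairs with connected territory. Such a
pair is described by the left endpoint $t$ of its territory and by its cluster
$\omega$. By translation invariance,
\[
\gamma=\D t\otimes\kappa(\D\omega)
\]
for a measure $\kappa$ on clusters. It is finite on sets of bounded size and
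length.

Territories may overhang the ends of an interval, so we need two further
measures. Let $\kappa^-$ be the restriction of $\gamma$ to the pairs that lie
in $[0,\infty)$ and whose territory contains $0$, plus a unit mass at the empty
pair. Under $\kappa^-$, the length of a pair means the length of the part of
its territory in $[0,\infty)$. The empty pair has size and length zero. Define
$\kappa^+$ in the same way with $(-\infty,0]$. None of $\kappa$, $\kappa^-$ and
$\kappa^+$ depends on $m$, $n$ or $T$.

Let $\cQ_{m,r,T}$ and $\cP_{m,r,T}$ be the laws of $\cK^\circ_{m,m+r}(T)$ and
$\cK_{m,m+r}(T)$, rescaled to have total masses
\begin{equation}\label{eq:mass}
|\cQ_{m,r,T}|=\frac{T^{2m+r-1}}{m!\,(m+r)!},
\qquad
|\cP_{m,r,T}|=\frac{T^{2m+r}}{m!\,(m+r)!}.
\end{equation}
On the circle we exclude $m=r=0$. For an integer $a\ge0$, let $t_+^a$ equal
$t^a$ if $t>0$ and zero otherwise.

\begin{prop}\label{prop:gas}
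For $m,r\ge0$ and every measurable function $H\ge0$ of a multiset of clusters,
\begin{align}
\label{eq:gas-circ}
\int H\,\D\cQ_{m,r,T}
&=\sum_{j\ge0}\frac1{j!\,r!}\int_{\{\mathrm{size}=m\}}
H\cdot(T-V)_+^{j+r-1}\,\D\kappa^{\otimes j},\\
\label{eq:gas-int}
\int H\,\D\cP_{m,r,T}
&=\sum_{j\ge0}\frac1{j!\,r!}\int_{\{\mathrm{size}=m\}}
H\cdot(T-V)_+^{j+r}\,\D(\kappa^-\otimes\kappa^+\otimes\kappa^{\otimes j}).
\end{align}
On the right, $\mathrm{size}$ and $V$ are the total size and total length of
the coordinates, and $H$ is evaluated at the multiset of the non-empty ones.
Moreover, on the circle, given the clusters, their positions are uniform
subject to the territories being disjoint. The unmatched blue points are then
independent and uniform on the uncovered set.
\end{prop}

\begin{proof}
The case $m=0$ is immediate, so let $m\ge1$. There are $\binom nm$ choices for
the labels of $B^*$. Lemmas~\ref{lem:dual}(b) and~\ref{lem:beta} therefore give
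\begin{equation}\label{eq:select}
\frac{T^N}{m!\,n!}\,\E H
=\frac1{(m!)^2}\int_{E_T^m\times E_T^m}H\cdot
\frac{|E_T\setminus W|^r}{r!}\,\D x\,\D y.
\end{equation}
Here $W$ is the territory of the balanced pair $(x,y)$, and
$|E_T\setminus W|^r$ is the volume available to the unmatched points. By
Lemma~\ref{lem:beta}, $W$ does not contain $E_T$ for almost every $(x,y)$.

Consider the circle. By Lemma~\ref{lem:local}, almost every balanced pair
arises in exactly one way by wrapping clusters around the circle on pairwise
disjoint arcs. Conversely, every such placement gives a pair with these
clusters. List the $j$ clusters in any of the $j!$ orders. If their sizes are
$k_1,\dots,k_j$, the labels can be distributed among them in
$(m!/\prod_ik_i!)^2$ ways. Wrapping preserves Lebesgue measure locally. So
$\D x\,\D y/(m!)^2$ becomes
\[
\sum_{j\ge1}\frac1{j!}\prod_{i=1}^j\D t_i\,\kappa(\D\omega_i),
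\]
restricted to total size $m$ and to positions $t_i$ on the circle for which the
territories are disjoint arcs. These positions have volume $T(T-V)_+^{j-1}$,
and $|E_T\setminus W|=T-V$. Dividing~\eqref{eq:select} by $T$
gives~\eqref{eq:gas-circ}. The same description gives the last assertion.

On the interval, almost surely no component of $W$ contains both $0$ and $T$.
The component containing $0$, or the empty pair if there is none, contributes
the factor $\kappa^-$. The component containing $T$, translated by $-T$,
contributes $\kappa^+$. The other $j$ territories are disjoint intervals lying
between these two, and their positions have volume $(T-V)_+^j$. For $j=0$ this
factor expresses that the two boundary pieces do not meet. By
Lemma~\ref{lem:local} there is no further constraint. Again
$|E_T\setminus W|=T-V$, and~\eqref{eq:gas-int} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

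For two measures on multisets, let $*$ denote the image of their product under
disjoint union. We will use the beta integral
\begin{equation}\label{eq:beta}
\int_0^T(t-V_1)_+^a\,(T-t-V_2)_+^b\,\D t
=\frac{a!\,b!}{(a+b+1)!}\,(T-V_1-V_2)_+^{a+b+1},
\end{equation}
valid for integers $a,b\ge0$ and reals $V_1,V_2\ge0$.

\textbf{Step 1.} We claim that, for $m,r\ge1$,
\begin{equation}\label{eq:rec-circ}
m\,\cQ_{m,r,T}=r\sum_{k=1}^mk\int_0^T\cQ_{k,0,t}*\cQ_{m-k,r,T-t}\,\D t.
\end{equation}
Expand both factors on the right by~\eqref{eq:gas-circ}. Consider the terms
with $j$ clusters in total, of which the first $i\ge1$ come from $\cQ_{k,0,t}$.
After summing over $k$, the factor $k$ becomes $k(\omega_1)+\dots+k(\omega_i)$,
and the only constraint on the sizes is that they add up to $m$. Now integrate
in $t$, using~\eqref{eq:beta} with $a=i-1$ and $b=j-i+r-1$. The rest of the
integrand is then symmetric in $\omega_1,\dots,\omega_j$, so
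$k(\omega_1)+\dots+k(\omega_i)$ may be replaced by $im/j$. The coefficient of
$(T-V)_+^{j+r-1}\,\D\kappa^{\otimes j}$ on the right of~\eqref{eq:rec-circ} is
therefore
\[
r\sum_{i=1}^j\frac{im}{j}\cdot\frac{1}{i!\,(j-i)!\,r!}\cdot
\frac{(i-1)!\,(j-i+r-1)!}{(j+r-1)!}
=\frac{m}{j\,(j+r-1)!}\sum_{i=1}^j\binom{j-i+r-1}{r-1}.
\]
The last sum is $\binom{j+r-1}{r}$, so the coefficient equals $m/(j!\,r!)$.
By~\eqref{eq:gas-circ}, this is also the coefficient on the left, and the claim
follows. For $r=1$ all the terms of the sum are equal, so this step is a
uniform stick-breaking of the set of clusters.

\textbf{Step 2.} By~\eqref{eq:mass}, for $r,k\ge1$ we have
\[
|\cQ_{m,r,T}|=\frac{b_r(m)}{r}\,\frac{T^{N-1}}{(N-1)!},
\qquad
|\cQ_{k,0,t}|=\frac1{2k}\binom{2k}{k}\frac{t^{2k-1}}{(2k-1)!}.
\]
Divide~\eqref{eq:rec-circ} by its total mass. It then says that
$\cK^\circ_{m,n}(T)$ is distributed as the union of conditionally independent
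copies of $\cK^\circ_{k,k}(t)$ and $\cK^\circ_{m-k,n-k}(T-t)$, where $(k,t)$
has the law
\[
q^+_{m,r}(k)\,\frac{(N-1)!}{(2k-1)!\,(N-2k-1)!}\,
\frac{t^{2k-1}(T-t)^{N-2k-1}}{T^{N-1}}\,\D t.
\]
This is the law of the first stick $(k_1,\ell_1)$ of the circular process. The
first identity of the theorem is trivial for $m=0$ and now follows by induction
on $m$.

\textbf{Step 3.} For $m\ge0$ and $r\ge1$, the corresponding identity on the
interval is
\begin{equation}\label{eq:rec-int}
\cP_{m,r,T}=r\sum_{k=0}^m\int_0^T\cP_{k,0,t}*\cQ_{m-k,r,T-t}\,\D t.
\end{equation}
To prove it, expand the right side by Proposition~\ref{prop:gas}. Both boundary
pieces come from $\cP_{k,0,t}$. If $i$ of the other $j$ clusters do too,
apply~\eqref{eq:beta} with $a=i$ and $b=j-i+r-1$. The coefficient of
$(T-V)_+^{j+r}\,\D(\kappa^-\otimes\kappa^+\otimes\kappa^{\otimes j})$ is
\[
r\sum_{i=0}^j\frac1{i!\,(j-i)!\,r!}\cdot\frac{i!\,(j-i+r-1)!}{(j+r)!}
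=\frac1{(j+r)!}\binom{j+r}{r}=\frac1{j!\,r!},
\]
in agreement with~\eqref{eq:gas-int}.

Since $|\cP_{m,r,T}|=\binom NmT^N/N!$, the pair $(k,t)$ in the normalised form
of~\eqref{eq:rec-int} has the law
\[
q_{m,r}(k)\,\frac{N!}{(2k)!\,(N-2k-1)!}\,
\frac{t^{2k}(T-t)^{N-2k-1}}{T^N}\,\D t.
\]
This is the law of $(k_0,\ell_0)$. Applying Step~2 to the circular factor
in~\eqref{eq:rec-int} gives the second identity of the theorem.\qed

\appendix

\section{Sticks with a random total size form a Poisson process}
\label{app:poisson}

We prove Proposition~\ref{prop:poisson}. By~\eqref{eq:qplus}, the circular
process produces a given sequence $k_1,\dots,k_J$ with sum $m$ with probability
\[
\frac1{b_r(m)z^m}\prod_{i=1}^J\nu_{k_i}\,\frac{k_i}{k_i+\dots+k_J}.
\]
The product of the fractions is the probability of the given order under
size-biased sampling of $J$ labelled items. Its sum over the distinct orderings
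of a multiset with multiplicities $(a_k)$ is thus $1/\prod_ka_k!$. So this
multiset of sizes has probability
$(b_r(m)z^m)^{-1}\prod_k\nu_k^{a_k}/a_k!$. Under $\Xi$ it has probability
$e^{-|\nu|}\prod_k\nu_k^{a_k}/a_k!$. Hence $\p(K=m)=e^{-|\nu|}b_r(m)z^m$ and,
given $K=m$, the sizes in $\Xi$ are distributed as the sizes of the sticks.

Given the sizes, $(\ell_1,\dots,\ell_J,L_J)/T$ has the Dirichlet law with
parameters $(2k_1,\dots,2k_J,r)$. So does $(g_1,\dots,g_J,\Gamma_r)/G$, and
this vector is independent of $G\eqd\Gamma_{2m+r}$. Since
$Y/G^p=\sum_i(g_i/G)^pA^\circ_{k_i}$, part~(a) follows from
Theorem~\ref{thm:cost}.

In part~(b) we have
\[
\p(k_0=k,K=m)=\sqrt{1-4z}\,e^{-|\nu|}z^m\binom{2k}{k}b_r(m-k).
\]
Summing over $k$ gives $\p(K=m)$ and shows that $k_0$ has conditional law
$q_{m,r}$. The Dirichlet vector acquires the further parameter $2k_0+1$, and we
conclude as before.

\section{Limits of balanced problems}\label{app:balanced}

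We prove Lemma~\ref{lem:balanced}. Order the red points as $x_1<\dots<x_k$ and
the blue points as $y_1<\dots<y_k$ in $[0,1)$. Extend them by $x_{i+k}:=x_i+1$
and $y_{i+k}:=y_i+1$.

Let $p\ge1$. By convexity, $A_k=\sum_{i=1}^k|y_i-x_i|^p$. The cost $A_k^\circ$
is the minimum of $\sum_{i=1}^k|y_{\sigma(i)}-x_i|^p$ over the bijections
$\sigma$ of $\Z$ with $\sigma(i+k)=\sigma(i)+k$. If $\sigma(i)>\sigma(i+1)$,
exchange these two values periodically. This does not increase the cost, and it
decreases the integer $\sum_{i=1}^k(\sigma(i)-i)^2$. Hence
\[
A_k^\circ=\min_{j\in\Z}\sum_{i=1}^k|y_{i+j}-x_i|^p.
\]
Let $h(t)$ be the number of blue points minus the number of red points in
$[0,t]$. Exactly $|h(t)-j|$ edges of the $j$th matching pass over a generic
point $t$. For $p=1$ this gives the formulae for the cost used in the proof of
Theorem~\ref{thm:linear}.

Put $U_k(i/k):=\sqrt k\,(x_i-i/k)$ and $U'_k(i/k):=\sqrt k\,(y_i-i/k)$, and
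interpolate linearly. These periodic quantile processes converge in law, in the
uniform norm, to two independent periodically extended Brownian bridges. By
Skorokhod's representation theorem, we may assume that they converge almost
surely. We have
\[
k^{p/2-1}\sum_{i=1}^k|y_{i+j}-x_i|^p
=\frac1k\sum_{i=1}^k\Big|U_k'\Big(\frac{i+j}k\Big)-U_k\Big(\frac ik\Big)
+\frac j{\sqrt k}\Big|^p.
\]
The minimising $j$ is therefore $O(\sqrt k)$. When $j/\sqrt k\to-a$, the right
side tends to $\int_0^1|X_t-a|^p\,\D t$, where $X$ is the difference of the two
bridges. This gives both limits. The moment bounds follow from
$A_k^\circ\le A_k\le k^{1-p/2}(\|U_k\|_\infty+\|U_k'\|_\infty)^p$ and the
Dvoretzky--Kiefer--Wolfowitz inequality.

Let $1/2<p<1$. Then $d^p$ is a metric. By Kantorovich--Rubinstein duality, the
optimal cost is $\sup_\phi\sum_i(\phi(x_i)-\phi(y_i))$, taken over the class of
functions defining $\xi$ or $\xi^\circ$. This class is uniformly bounded, and
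its $\epsilon$-entropy in the uniform norm is
$O(\epsilon^{-1/p})$~\cite[Thm~2.7.1]{vdVW}. As $1/p<2$, its uniform entropy
integral is finite. It is therefore a Donsker class, and the supremum of its
empirical process is bounded in every $L^q$~\cite[Thms~2.5.2 \& 2.14.1]{vdVW}.
This gives the limits and the moment bounds.

In all cases, the limit is a positive power of a finite seminorm of $X$ that
dominates a non-degenerate Gaussian variable. It is thus unbounded, and in
particular not constant.

\end{document}
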